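\documentclass[a4paper,reqno]{amsart}
\usepackage[a4paper,width=16cm,top=3cm,bottom=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\e}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\mc}{\mathcal}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Aharonov--Bohm operators with colliding poles]{A short proof of the eigenvalue asymptotics for Aharonov--Bohm operators with colliding poles}
\author{Claude}
\date{Autonomous unpublished manuscript}

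\begin{abstract}
We give a short proof of the asymptotic expansions, due to Felli, Noris and Siclari, of simple eigenvalues and their eigenfunctions for Aharonov--Bohm operators with colliding poles of non-integer total circulation. The minimizer which governs the expansion is identified with the difference of two Green operators applied to the limit eigenfunction. One weighted energy estimate for this difference gives both the convergence of the spectrum and the size of the remainder, with a power rate. The blow-up limit then follows from the strong convergence of a family of orthogonal projections.
\end{abstract}

\maketitle

{\footnotesize\noindent{\bf Keywords.} Aharonov--Bohm operators, colliding poles, eigenvalue asymptotics, Green operators, Hardy inequality.}

\section{Introduction}

Felli, Noris and Siclari \cite{FNS} described the variation of a simple eigenvalue of an Aharonov--Bohm operator when several poles of arbitrary circulation merge. Our purpose is to prove their theorems, under the same hypotheses, by a much shorter argument.

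The potential with a pole at $b\in\R^2$ and circulation $\tau\in\R$ is
\[
A_b^\tau(x):=\tau\,\frac{(x-b)^\perp}{|x-b|^2},\qquad (y_1,y_2)^\perp:=(-y_2,y_1).
\]
The dependence of the eigenvalues of $(i\nabla+A_b^\tau)^2$ on $b$ is studied in \cite{BNNT,AF} for $\tau=\frac12$, and in \cite{AFNN} for other circulations. For several poles, L\'ena \cite{Le} proved that the eigenvalues remain continuous through collisions. Asymptotic expansions were obtained in \cite{AFHL} for two colliding poles of half-integer circulation in a symmetric domain, and in \cite{FNOS} for any number of such poles. The paper \cite{FNS} extends the method of \cite{FNOS} to general circulations.

Let $D_r:=\{|x|<r\}$, and let $\Omega\subset\R^2$ be a bounded domain containing $D_R$ for some $R\in(0,1)$. We fix points $a^1,\dots,a^k\in D_R\setminus\{0\}$, no two of them on the same line through the origin, and circulations $\rho^1,\dots,\rho^k\in\R\setminus\Z$ with
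\[
\rho:=\rho^1+\dots+\rho^k\in(0,1),\qquad \sigma:=\min\{\rho,1-\rho\}.
\]
By gauge invariance, this covers every non-integer total circulation. For $\e\in[0,1]$ we set $\mc A_\e:=\sum_jA^{\rho^j}_{\e a^j}$, so that $\mc A_0=A_0^\rho$, and denote by $\la_{\e,1}\le\la_{\e,2}\le\dots$ the eigenvalues of
\begin{equation}\label{eq:problem}
(i\nabla+\mc A_\e)^2u=\la u\quad\text{in }\Omega,\qquad u=0\quad\text{on }\partial\Omega.
\end{equation}

In \cite{FNS}, the variation of a simple eigenvalue $\la_0$ is expressed through the minimizer $V_\e$ of an energy on a cracked domain. The proof there starts from L\'ena's theorem and from preliminary bounds on the minimal energy. A contradiction argument shows that $V_\e$ is negligible in $L^2$, a weak compactness argument gives the convergence of eigenfunctions, and a four-step spectral argument gives the expansion. The energy bounds are then sharpened, in order to find the blow-up limit of $V_\e$ by a third compactness argument. The spectral step has since been put in abstract form by Bisterzo and Siclari \cite{BS}, and extended to multiple eigenvalues in \cite{BORS}. These abstract results assume the convergence of the spectrum, and they leave the smallness of $V_\e$ and its blow-up to be established in each problem.

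Our starting point is the formula
\[
V_\e=\la_0(G_0-G_\e)z_0,
\]
where $G_\e$ is the Green operator of \eqref{eq:problem} and $z_0$ is the limit eigenfunction, both after a change of gauge. Every function in the range of $G_0-G_\e$ is harmonic outside $D_\e$. A single test function shows that its $L^2$-norm is at most $C\e^s$ times its energy norm, for any $s<\sigma$. This estimate gives at once the convergence $G_\e\to G_0$ in norm and the smallness of $V_\e$, after which the expansion is read off from Parseval's identity. For the blow-up, we write the rescaled minimizer by means of an orthogonal projection and pass to the limit in that formula. No subsequence is extracted, no a priori bound on the minimal energy is needed, and the remainder in the first expansion improves by a power of $\e$.

The cracked domains and the energies come from \cite{FNOS,FNS}, as does the identity $2(\mc E_\e+L_\e(z_0))=\la_0(V_\e,z_0)$ in Proposition \ref{prop:identity}. Proposition \ref{prop:parseval} is the classical Kato--Temple argument \cite{Ka} applied to $G_\e$, and its conclusion is essentially that of \cite{BS}. The comparison of Green operators under singular perturbations goes back at least to Ozawa \cite{Oz}. We also use the Hardy inequality of Laptev and Weidl \cite{LW} and Agmon's device of weighted test functions \cite{Ag}. All the arguments are given in full. Apart from textbook facts, the only result we quote is the behaviour of an eigenfunction near a single fixed pole \cite{FFT}, which is already needed to state the theorems.

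Section \ref{sec:results} contains the statements, and Section \ref{sec:prelim} the Hardy inequality and the change of gauge. The expansion of the eigenvalue is proved in Section \ref{sec:expansion}, and the blow-up is carried out in Section \ref{sec:blowup}.

\section{Statement of the main results}\label{sec:results}

Functions are complex-valued, and those defined on $\Omega$ are extended by zero. We write $(f,g):=\int_{\R^2}f\cdot\overline g\,dx$ and $\|f\|:=(f,f)^{1/2}$. For an open set $D$, let $H^{1,\e}(D)$ be the space of $u\in H^1(D)$ such that $u/|x-\e a^j|\in L^2(D)$ for every $j$, with its natural norm. The form domain of \eqref{eq:problem} is $H^{1,\e}_0(\Omega):=H^{1,\e}(\Omega)\cap H^1_0(\Omega)$.

For $\e\in[0,1]$ we define the cracks
\[
\Gamma^j_\e:=\{ta^j:t\le\e\},\qquad S^j_\e:=\{ta^j:0\le t\le\e\},\qquad \Gamma_\e:=\Gamma^1_\e\cup\dots\cup\Gamma^k_\e.
\]
The lines $\R a^j$ divide the plane into $2k$ convex \emph{sectors}. Gradients are always computed away from the cracks. Let $\nu^j:=(a^j)^\perp/|a^j|$, and let $\gamma^j_\pm$ be the traces on $\R a^j$ from the sides $\{\pm x\cdot\nu^j>0\}$. The \emph{jump condition} on a part of $\R a^j$ is
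\begin{equation}\label{eq:jump}
\gamma^j_-\zeta=\omega_j\,\gamma^j_+\zeta,\qquad \omega_j:=e^{2\pi i\rho^j}\ne1.
\end{equation}
We use the following spaces, all with the norm $\|\nabla\zeta\|$.
\begin{itemize}
\item For $\e\in[0,1]$, $\mc H_\e$ consists of those $\zeta$ which satisfy \eqref{eq:jump} on each $\Gamma^j_\e$ and are limits in $H^1(\Omega\setminus\Gamma_\e)$ of functions vanishing near $\partial\Omega$.
\item For $\e\in(0,1]$, $\mc X_\e$ consists of those $\zeta$ which satisfy \eqref{eq:jump} on each $\Gamma^j_0$, belong to $H^1(D_r\setminus\Gamma_\e)$ for all $r$, and have $\|\nabla\zeta\|<\infty$. It contains both $\mc H_0$ and $\mc H_\e$.
\item $\wt{\mc H}$ is the subspace of $\mc X_1$ on which \eqref{eq:jump} holds on the whole of each $\Gamma^j_1$.
\end{itemize}
Let $\theta^j_\e(x)\in[0,2\pi)$ be the counterclockwise angle from $-a^j$ to $x-\e a^j$, and let $\Theta_\e:=\sum_j\rho^j\theta^j_\e$. Then $\nabla\Theta_\e=\mc A_\e$ outside $\Gamma_\e$, and $e^{-i\Theta_\e}$ satisfies \eqref{eq:jump} on each $\Gamma^j_\e$.

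Throughout the paper we assume that
\[
\la_0:=\la_{0,n_0}\ \text{ is a simple eigenvalue of \eqref{eq:problem} with }\e=0.
\]
We fix a corresponding eigenfunction $u_0$ with $\|u_0\|=1$, and set $z_0:=e^{-i\Theta_0}u_0$ and $\la_\e:=\la_{\e,n_0}$.

By \cite[Theorem 1.3 and Section 7]{FFT}, there are $m\in\Z$ and a function $U\not\equiv0$ of the form
\[
U(r\cos t,r\sin t)=r^\kappa\sum_{n\in\Z:\ |n+\rho|=\kappa}\beta_ne^{-int},\qquad \kappa:=|m+\rho|>0,
\]
such that $|u_0-U|+|x|\,|\nabla(u_0-U)|=o(|x|^\kappa)$ as $x\to0$. The function $\Phi:=e^{-i\Theta_0}U$ is homogeneous of degree $\kappa$. Since $|\mc A_0|=\rho/|x|$,
\begin{equation}\label{eq:local}
|z_0-\Phi|+|x|\,|\nabla(z_0-\Phi)|=o(|x|^\kappa)\quad\text{as }x\to0.
\end{equation}

On $\mc X_\e$ and on $\mc X_1$, respectively, we consider the real-linear functionals
\[
L_\e(\zeta):=\re\sum_{j=1}^k(\omega_j-1)\int_{S^j_\e}\overline{\nabla z_0\cdot\nu^j}\;\gamma^j_+\zeta\,dS,\qquad
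L(\zeta):=\re\sum_{j=1}^k(\omega_j-1)\int_{S^j_1}\overline{\nabla\Phi\cdot\nu^j}\;\gamma^j_+\zeta\,dS,
\]
and the energies $J_\e(\zeta):=\frac12\|\nabla\zeta\|^2-L_\e(\zeta)$ and $J(\zeta):=\frac12\|\nabla\zeta\|^2-L(\zeta)$. Fix a radial cut-off function $\eta\in C_c^\infty(\R^2,[0,1])$, equal to $1$ on $D_1$ and to $0$ outside $D_2$, and write $L(\Phi):=L(\eta\Phi)$. By Lemma \ref{lem:hardy} below, the spaces above are Hilbert spaces and $L_\e,L$ are continuous. Hence there are unique minimizers $V_\e$ and $\wt V$ for
\[
\mc E_\e:=\min_{z_0+\mc H_\e}J_\e=J_\e(V_\e),\qquad \mc E:=\min_{\eta\Phi+\wt{\mc H}}J=J(\wt V).
\]

\begin{theorem}\label{thm:expansion}
For every $s\in(0,\sigma)$,
\[
\la_\e-\la_0=2\big(\mc E_\e+L_\e(z_0)\big)+O\big(\e^{2s}\|\nabla V_\e\|^2\big)\quad\text{as }\e\to0^+.
\]
In particular, the remainder is $o(\|\nabla V_\e\|^2)$.
\end{theorem}

\begin{theorem}\label{thm:precise}
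As $\e\to0^+$,
\begin{itemize}
\item[(i)] $\e^{-2\kappa}\mc E_\e\to\mc E$;
\item[(ii)] $\la_\e-\la_0=2\e^{2\kappa}\big(\mc E+L(\Phi)\big)+o(\e^{2\kappa})$.
\end{itemize}
\end{theorem}

\begin{theorem}\label{thm:eigenfunctions}
For small $\e>0$, let $u_\e$ be the eigenfunction of \eqref{eq:problem} for $\la_\e$ such that $z_\e:=e^{-i\Theta_\e}u_\e$ satisfies $\|z_\e\|=1$ and $(z_\e,z_0)>0$. Then, as $\e\to0^+$,
\begin{gather*}
\e^{-\kappa}u_\e(\e\,\cdot)\to e^{i\Theta_1}(\Phi-\wt V)\quad\text{in }H^{1,1}(D_r)\text{ for every }r>0,\\
\e^{-2\kappa}\big\|e^{-i\Theta_\e}(i\nabla+\mc A_\e)u_\e-e^{-i\Theta_0}(i\nabla+\mc A_0)u_0\big\|^2\to\|\nabla\wt V\|^2.
\end{gather*}
\end{theorem}

\begin{remark}
These are Theorems 2.3, 2.5 and 2.7 of \cite{FNS}, the first with a smaller remainder. That paper works with real pairs $(\varphi,\psi)$ in place of $\zeta=\varphi+i\psi$. Its conditions $R^j=I^j=0$ are the real and imaginary parts of \eqref{eq:jump}, and its spaces $\wt{\mc H}_\e,\wt{\mc X},\wt{\mc H}$ are our $\mc H_\e,\mc X_1,\wt{\mc H}$. Its pairs $(v_0,w_0)$, $(\Phi_0,\Psi_0)$, $(V_\e,W_\e)$, $(\wt V,\wt W)$ are our $z_0$, $\Phi$, $V_\e$, $\wt V$. The quantities $L_\e,L,\mc E_\e,\mc E$ are the same. The special choice of the phase of $u_0$ made there for $\rho=\frac12$ is allowed here, but not required.
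\end{remark}

\section{Preliminaries}\label{sec:prelim}

The letter $C$ denotes constants independent of $\e$. Both lemmas of this section are standard. They rest on the inequality
\begin{equation}\label{eq:circle}
\dist(\tau,\Z)^2\int_0^{2\pi}|v|^2\,dt\le\int_0^{2\pi}|iv'+\tau v|^2\,dt,\qquad v\in H^1(\R/2\pi\Z),\ \tau\in\R,
\end{equation}
which follows by expanding $v$ in a Fourier series.

\subsection{A Hardy inequality}

\begin{lemma}\label{lem:hardy}
For $\e\in(0,1]$ and $\zeta\in\mc X_\e$,
\begin{gather}
\sigma\big\|\zeta/|x|\big\|_{L^2(\R^2\setminus D_\e)}\le\|\nabla\zeta\|,\qquad \|\zeta\|_{L^2(D_\e)}\le C\e\|\nabla\zeta\|,\label{eq:hardy}\\
\int_{S^j_\e}|x|^{\kappa-1}|\gamma^j_+\zeta|\,dS\le C\e^\kappa\|\nabla\zeta\|.\label{eq:trace}
\end{gather}
\end{lemma}

\begin{proof}
By scaling, we may take $\e=1$. Outside $D_1$, the function $u=e^{i\Theta_0}\zeta$ has no jumps and $|(i\nabla+\mc A_0)u|=|\nabla\zeta|$. Applying \eqref{eq:circle} with $\tau=\rho$ on the circles $|x|=r>1$ and integrating in $r$, we get the first inequality. If $Q$ is the part of a sector lying in $D_2$, the Poincar\'e inequality gives
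\[
\|\zeta\|_{H^1(Q)}\le C\big(\|\nabla\zeta\|_{L^2(Q)}+\|\zeta\|_{L^2(Q\setminus D_1)}\big)\le C\|\nabla\zeta\|.
\]
This proves the second inequality. It also proves \eqref{eq:trace}, because $H^1(Q)$ has traces in $L^q(\partial Q)$ for every $q<\infty$, while $|x|^{\kappa-1}\in L^p(S^j_1)$ for some $p>1$.
\end{proof}

In particular, the norm of $\mc X_\e$ controls that of $H^1(D_r\setminus\Gamma_\e)$ for every $r$. Moreover, $\|\zeta\|\le C\|\nabla\zeta\|$ for $\zeta\in\mc H_\e$, uniformly in $\e\in[0,1]$.

\subsection{The change of gauge and the Green operators}

\begin{lemma}\label{lem:gauge}
Let $\e\in[0,1]$. The map $\zeta\mapsto u=e^{i\Theta_\e}\zeta$ is a bijection from $\mc H_\e$ onto $H^{1,\e}_0(\Omega)$, and
\begin{equation}\label{eq:gauge}
(i\nabla+\mc A_\e)u=ie^{i\Theta_\e}\nabla\zeta.
\end{equation}
For $r\ge1$, it also maps the functions of $H^1(D_r\setminus\Gamma_\e)$ which satisfy \eqref{eq:jump} on $\Gamma_\e$ continuously into $H^{1,\e}(D_r)$.
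\end{lemma}

\begin{proof}
Identity \eqref{eq:gauge} is the product rule. If $u\in H^{1,\e}_0(\Omega)$, then $\mc A_\e u\in L^2$, and so $\zeta\in\mc H_\e$.

Conversely, if $\zeta$ satisfies \eqref{eq:jump} on $\Gamma_\e$, then $u$ has no jumps and is locally $H^1$ away from the poles. Near a pole $b$, we have $\mc A_\e=A_b^\tau+O(1)$ with $\tau\notin\Z$. Hence \eqref{eq:circle}, on small circles around $b$, bounds the $L^2$-norm of $u/|x-b|$ near $b$ by the $H^1$-norm of $\zeta$. By \eqref{eq:gauge}, the same bound holds for $\nabla u$. Since points are removable for $H^1$, the last assertion follows, and $u\in H^{1,\e}(\Omega)$ if $\zeta\in\mc H_\e$.

As $\partial\Omega$ may be irregular, we check that $u\in H^1_0(\Omega)$. Let $\zeta_n\to\zeta$ in $H^1(\Omega\setminus\Gamma_\e)$, with $\zeta_n=0$ near $\partial\Omega$. Extending $\zeta-\zeta_n$ from each sector to the plane and adding the moduli, we obtain $h_n\ge|\zeta-\zeta_n|$ with $h_n\to0$ in $H^1(\R^2)$. If $v$ is the real or imaginary part of $u$, then $(v-h_n)_+-(-v-h_n)_+$ vanishes wherever $\zeta_n$ does, and tends to $v$ in $H^1$.
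\end{proof}

For $\e\in[0,1]$ and $g\in L^2(\Omega)$, we define $G_\e g\in\mc H_\e$ by
\begin{equation}\label{eq:G}
(\nabla G_\e g,\nabla\zeta)=(g,\zeta)\quad\text{for all }\zeta\in\mc H_\e.
\end{equation}
Taking $\zeta=G_\e g$ gives
\begin{equation}\label{eq:Gbound}
\|\nabla G_\e g\|\le C\|g\|.
\end{equation}
By Lemma \ref{lem:gauge}, $G_\e$ is unitarily equivalent to the inverse of the operator in \eqref{eq:problem}. It is therefore compact and self-adjoint on $L^2(\Omega)$, with eigenvalues $1/\la_{\e,n}$. Moreover, $z_0=\la_0G_0z_0$.

\section{Asymptotic expansion of the eigenvalue variation}\label{sec:expansion}

We fix $s\in(0,\sigma)$. The following estimate is the key to the proof.

\begin{proposition}\label{prop:key}
Let $\e\in(0,1]$, $g\in L^2(\Omega)$ and $V=(G_0-G_\e)g$. Then
\begin{equation}\label{eq:key}
\|V\|\le C\e^s\|\nabla V\|.
\end{equation}
Consequently, $|\la_{\e,n}^{-1}-\la_{0,n}^{-1}|\le C\e^s$ for all $n$, with $C$ independent of $n$.
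\end{proposition}

\begin{proof}
Let $\chi:=(|x|^s-\e^s)_+$. The cracks $\Gamma_0$ and $\Gamma_\e$ coincide outside $D_\e$, so $\chi^2V\in\mc H_0\cap\mc H_\e$. Subtracting the equations \eqref{eq:G} for $G_0g$ and $G_\e g$, we find
\[
0=\re\big(\nabla V,\nabla(\chi^2V)\big)=\|\nabla(\chi V)\|^2-\|V\nabla\chi\|^2.
\]
That is, $\|\nabla(\chi V)\|=sN$, where $N:=\||x|^{s-1}V\|_{L^2(\R^2\setminus D_\e)}$. Outside $D_\e$ we have $|x|^s=\chi+\e^s$. The first inequality in \eqref{eq:hardy}, applied to $\chi V$ and to $V$, thus gives
\[
\sigma N\le\|\nabla(\chi V)\|+\e^s\|\nabla V\|=sN+\e^s\|\nabla V\|.
\]
Since $s<\sigma$ and $\Omega$ is bounded, $\|V\|_{L^2(\R^2\setminus D_\e)}\le CN\le C\e^s\|\nabla V\|$. The second inequality in \eqref{eq:hardy} takes care of $D_\e$, and \eqref{eq:key} follows.

By \eqref{eq:key} and \eqref{eq:Gbound}, the operator $G_0-G_\e$ has norm at most $C\e^s$ on $L^2(\Omega)$. The last assertion follows from the min-max principle.
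\end{proof}

Next we solve the minimization problem which defines $V_\e$.

\begin{proposition}\label{prop:identity}
For $\e\in(0,1]$,
\[
V_\e=z_0-\la_0G_\e z_0=\la_0(G_0-G_\e)z_0,\qquad 2\big(\mc E_\e+L_\e(z_0)\big)=\la_0(V_\e,z_0).
\]
\end{proposition}

\begin{proof}
We first check Green's formula
\begin{equation}\label{eq:green}
\re(\nabla\zeta,\nabla z_0)=\la_0\re(\zeta,z_0)+L_\e(\zeta)\quad\text{for all }\zeta\in\mc H_\e.
\end{equation}
If $\zeta$ vanishes near the segments $S^j_\e$, then $\zeta\in\mc H_0$ and this is the equation of $z_0$. By a partition of unity, we may therefore assume that $\zeta$ has compact support in $D_R$. We integrate by parts in each sector, where $-\Delta z_0=\la_0z_0$. As $|\nabla z_0|=O(|x|^{\kappa-1})$, the vertex gives no contribution if $\zeta$ is smooth on the closed sector, and the general case follows by density and the $L^q$ trace bounds used for \eqref{eq:trace}. The line $\R a^j$ contributes the integral of
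\[
\gamma^j_-\zeta\;\overline{\gamma^j_-(\nabla z_0\cdot\nu^j)}-\gamma^j_+\zeta\;\overline{\gamma^j_+(\nabla z_0\cdot\nu^j)}.
\]
This vanishes on $\Gamma^j_0$, where both $\zeta$ and $\nabla z_0$ satisfy \eqref{eq:jump}, and beyond the pole, where neither jumps. On $S^j_\e$ only $\zeta$ jumps, and we obtain $L_\e(\zeta)$.

Now let $Y:=\la_0G_\e z_0$. For $\zeta\in\mc H_\e$, by \eqref{eq:green}, \eqref{eq:G} and $\|\nabla z_0\|^2=\la_0$,
\[
2J_\e(z_0-\zeta)+2L_\e(z_0)=\la_0+\|\nabla\zeta\|^2-2\la_0\re(\zeta,z_0)=\la_0-\|\nabla Y\|^2+\|\nabla(\zeta-Y)\|^2.
\]
The minimum is attained at $\zeta=Y$, and equals $\la_0-\|\nabla Y\|^2=\la_0-\la_0(Y,z_0)=\la_0(z_0-Y,z_0)$.
\end{proof}

\begin{proposition}\label{prop:parseval}
For small $\e>0$, the eigenvalue $\la_\e$ is simple, the function $z_\e$ of Theorem \ref{thm:eigenfunctions} is well defined, and
\begin{equation}\label{eq:parseval}
\big|\la_\e-\la_0-\la_0(V_\e,z_0)\big|\le C\|V_\e\|^2,\qquad \|\nabla(z_\e-z_0+V_\e)\|\le C\|V_\e\|.
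\end{equation}
\end{proposition}

\begin{proof}
Let $\{e_n\}$ be an orthonormal basis of $L^2(\Omega)$ with $G_\e e_n=e_n/\la_{\e,n}$. Set $t_n:=1-\la_0/\la_{\e,n}$ and $t:=t_{n_0}$. By Proposition \ref{prop:identity},
\[
z_0=\sum_nc_ne_n,\qquad \sum_n|c_n|^2=1,\qquad V_\e=\sum_nt_nc_ne_n.
\]
Since $\la_0$ is simple, Proposition \ref{prop:key} shows that $t\to0$ and $\|V_\e\|\to0$, and that there is $\delta>0$ such that $|t|<\delta\le|t_n|$ for all $n\ne n_0$ and all small $\e$. Thus $\la_\e$ is simple, $t^2\le\sum_nt_n^2|c_n|^2=\|V_\e\|^2$, and
\[
|(V_\e,z_0)-t|=\Big|\sum_{n\ne n_0}(t_n-t)|c_n|^2\Big|\le\frac2\delta\sum_nt_n^2|c_n|^2=\frac2\delta\|V_\e\|^2.
\]
As $\la_\e-\la_0=\la_0t/(1-t)=\la_0t+O(t^2)$, the first estimate follows, together with $|\la_\e-\la_0|\le C\|V_\e\|$.

Likewise, $1-|c_{n_0}|^2\le\delta^{-2}\|V_\e\|^2<1$. We may thus choose the phase of $e_{n_0}$ so that $c_{n_0}>0$, which means $e_{n_0}=z_\e$. Then $\|z_\e-z_0\|^2=2(1-c_{n_0})\le2\delta^{-2}\|V_\e\|^2$. The second estimate follows from \eqref{eq:Gbound}, because $z_\e-z_0+V_\e=G_\e(\la_\e z_\e-\la_0z_0)$.
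\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:expansion}]
By Propositions \ref{prop:identity} and \ref{prop:parseval}, $\la_\e-\la_0=2(\mc E_\e+L_\e(z_0))+O(\|V_\e\|^2)$. By Propositions \ref{prop:identity} and \ref{prop:key}, $\|V_\e\|\le C\e^s\|\nabla V_\e\|$.
\end{proof}

\section{Blow-up analysis}\label{sec:blowup}

\subsection{The limit of the minimizers}

For $\e<R/2$, let
\[
\Phi_\e:=\e^{-\kappa}z_0(\e\,\cdot),\qquad \wt V_\e:=\e^{-\kappa}V_\e(\e\,\cdot),\qquad \mc K_\e:=\{\zeta(\e\,\cdot):\zeta\in\mc H_\e\}.
\]
Then $\mc K_\e$ is a closed subspace of $\wt{\mc H}$, and it contains $(1-\eta)\Phi_\e$. Let $\wt L_\e$ be defined as $L$, with $\Phi_\e$ in place of $\Phi$. By a change of variables, $\wt V_\e$ minimizes $\frac12\|\nabla\zeta\|^2-\wt L_\e(\zeta)$ over $\Phi_\e+\mc K_\e=\eta\Phi_\e+\mc K_\e$, and
\begin{equation}\label{eq:scaled}
\e^{-2\kappa}\mc E_\e=\tfrac12\|\nabla\wt V_\e\|^2-\wt L_\e(\wt V_\e),\qquad \e^{-2\kappa}L_\e(z_0)=\wt L_\e(\eta\Phi_\e).
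\end{equation}
By \eqref{eq:local}, on each fixed disc we have $|\Phi_\e-\Phi|+|x|\,|\nabla(\Phi_\e-\Phi)|\le o(1)|x|^\kappa$, with $o(1)$ uniform in $x$. In view of \eqref{eq:trace}, it follows that
\begin{equation}\label{eq:data}
\Phi_\e\to\Phi\ \text{ in }H^1(D_r\setminus\Gamma_1)\text{ for all }r,\qquad \eta\Phi_\e\to\eta\Phi\ \text{ in }\mc X_1,\qquad \wt L_\e\to L\ \text{ in }\mc X_1^*.
\end{equation}

\begin{proposition}\label{prop:blowup}
As $\e\to0^+$, $\wt V_\e\to\wt V$ in $\mc X_1$.
\end{proposition}

\begin{proof}
Regard $\mc X_1$ as a real Hilbert space. Let $g_\e,g\in\mc X_1$ represent $\wt L_\e,L$, and let $P_\e,P$ be the orthogonal projections onto $\mc K_\e,\wt{\mc H}$. Up to additive constants, the two energies are $\frac12\|\nabla(\zeta-g_\e)\|^2$ and $\frac12\|\nabla(\zeta-g)\|^2$. Therefore
\[
\wt V_\e=\eta\Phi_\e+P_\e(g_\e-\eta\Phi_\e),\qquad \wt V=\eta\Phi+P(g-\eta\Phi).
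\]
By \eqref{eq:data}, it suffices to show that $P_\e h\to Ph$ for each $h\in\mc X_1$. Let $\zeta:=Ph$ and $r:=R/(3\e)$. Since $\mc K_\e\subset\wt{\mc H}$, the point of $\mc K_\e$ nearest to $\zeta$ is $P_\e h$. Comparing it with $\eta(\cdot/r)\zeta\in\mc K_\e$, we get
\[
\|\nabla(Ph-P_\e h)\|^2\le C\int_{|x|>r}\Big(|\nabla\zeta|^2+\frac{|\zeta|^2}{|x|^2}\Big)dx,
\]
which tends to $0$ by \eqref{eq:hardy}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:precise}]
By \eqref{eq:scaled}, \eqref{eq:data} and Proposition \ref{prop:blowup},
\[
\e^{-2\kappa}\mc E_\e\to J(\wt V)=\mc E,\qquad \e^{-2\kappa}L_\e(z_0)\to L(\Phi),\qquad \e^{-\kappa}\|\nabla V_\e\|\to\|\nabla\wt V\|.
\]
The first limit is (i). Inserting all three in Theorem \ref{thm:expansion} gives (ii).
\end{proof}

\subsection{Convergence of eigenfunctions}

\begin{proof}[Proof of Theorem \ref{thm:eigenfunctions}]
By \eqref{eq:parseval} and \eqref{eq:key},
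\[
\|\nabla(z_\e-z_0+V_\e)\|\le C\e^s\|\nabla V_\e\|=O(\e^{\kappa+s}).
\]
Hence, by Proposition \ref{prop:blowup}, $\e^{-\kappa}(z_\e-z_0)(\e\,\cdot)\to-\wt V$ in $\mc X_1$. Taking norms and using \eqref{eq:gauge}, we obtain the second limit in the theorem. Adding $\Phi_\e\to\Phi$, we find that $\e^{-\kappa}z_\e(\e\,\cdot)\to\Phi-\wt V$ in $H^1(D_r\setminus\Gamma_1)$ for every $r$. These functions satisfy \eqref{eq:jump} on $\Gamma_1$, and $\Theta_\e(\e x)=\Theta_1(x)$. The first limit therefore follows from the last assertion of Lemma \ref{lem:gauge}.
\end{proof}

\begin{remark}
We always have $\wt V\ne0$, so the rate in Theorem \ref{thm:eigenfunctions} is exact. Suppose indeed that $\wt V=0$. Then $\eta\Phi\in\wt{\mc H}$, and minimality gives $L=0$ on $\wt{\mc H}$. Since $\omega_1\ne1$, the first property forces $\Phi=0$ on $S^1_1$. The second, tested on functions supported near an interior point of $S^1_1$, forces $\nabla\Phi\cdot\nu^1=0$ there. This is impossible, because near that segment $\Phi=r^\kappa h(t)$ with $h''+\kappa^2h=0$ and $h\not\equiv0$.

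The examples of \cite[Proposition 2.6]{FNS} follow. If $\Phi=0$ on every $S^j_1$, then $L(\Phi)=0$ and $\eta\Phi\in\wt{\mc H}$, so $\mc E=-\frac12\|\nabla\wt V\|^2<0$. If $\nabla\Phi\cdot\nu^j=0$ on every $S^j_1$, then $L=0$ and $\mc E=\frac12\|\nabla\wt V\|^2>0$. By Theorem \ref{thm:precise}, for small $\e$ we have $\la_\e<\la_0$ in the first case and $\la_\e>\la_0$ in the second.
\end{remark}

\end{document}
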